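\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\contoc}{\mathrm{Cont}_0}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Translated points when Floer homology vanishes]
{On the existence of translated points when Floer homology vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that translated points can be forced by the Euler characteristic of a
filling. If a regular $d$-fold cover of a closed contact manifold bounds a
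Liouville domain whose Euler characteristic is not divisible by $d$, then every
contactomorphism contact-isotopic to the identity has a translated point, for
every contact form. The deck transformations need not extend to the domain, and
its symplectic homology may vanish. We deduce the existence part of Sandon's
conjecture for infinitely many quotients of an overtwisted $3$-sphere, although
it fails on that sphere itself. These quotients have no Liouville filling, and
all Liouville fillings of their covers have zero symplectic homology.
\end{abstract}
\maketitle

\section{Introduction}

Let $(V,\ker\alpha)$ be a closed connected contact manifold with Reeb flow
$(\phi^\alpha_t)$, and let $\contoc(V)$ be the identity component of its group
of contactomorphisms. A fixed point $p$ of $\varphi\in\contoc(V)$ is called a
\emph{discriminant point} when $(\varphi^*\alpha)_p=\alpha_p$. The discriminant
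points of $\phi^\alpha_{-\tau}\circ\varphi$ are the \emph{translated points} of
$\varphi$ with \emph{time-shift} $\tau$. Sandon \cite{San} conjectured that
$\varphi$ has at least as many translated points as a function on $V$ must have
critical points. For the standard form on real projective spaces this is her
theorem. For lens spaces it was proved by Allais \cite{All}, after work of
Granja-Karshon-Pabiniak-Sandon \cite{GKPS}.

It has since become clear that even one translated point is not guaranteed. Cant
\cite{Can1} constructed contactomorphisms of the standard sphere without any.
Hedicke-Shelukhin \cite{HS} found further examples, and Hedicke \cite{Hed} found
one on an overtwisted sphere. The basic problem is therefore to understand what
forces translated points. Let us say that $V$ has the \emph{translated point
property} if every $\varphi\in\contoc(V)$ has a translated point for every
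contact form.

The results we know of derive this property from a homology theory that does not
vanish. It holds for hypertight manifolds, by Albers-Fuchs-Merry \cite{AFM} and
Meiwes-Naef \cite{MN}. It holds for the boundary of a Liouville domain $W$ with
symplectic homology $SH(W)\neq0$, by Albers-Merry \cite{AM} and Ritter
\cite{Rit}; Djordjevi\'c-Uljarevi\'c-Zhang \cite{DUZ} extended this to strong
fillings. For lens spaces the theory is an equivariant one, and it is non-zero
because $\Z/k\Z$ acts on the filling $\C^n$ of the cover with a fixed point. In
this article we find another source of translated points, which survives when
these theories vanish or are not defined.

Covers are assumed connected, and homology has coefficients in $\Z/2\Z$ unless
stated otherwise.

\begin{thm}\label{thm:main}
Let $Y\to V$ be a finite cover of a closed contact manifold, whose group of deck
transformations has order $d\geq1$. Assume that $Y$ has either
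\begin{enumerate}[(a)]
\item a Liouville filling whose Euler characteristic is not divisible by $d$, or
\item two Liouville fillings with different Euler characteristics.
\end{enumerate}
Then $V$ has the translated point property. If these fillings have zero
symplectic homology, then for every contact form and every
$\varphi\in\contoc(V)$ there is $\ell>0$ such that each interval of length
$\ell$ contains a time-shift of $\varphi$.
\end{thm}

No relation between the deck transformations and the filling is required. For
instance, the ball has Euler characteristic $1$, so we obtain the following for
actions that need not be linear and need not extend to the ball.

\begin{cor}
The quotient of the standard contact sphere by a free action of a non-trivial
finite group of coorientation-preserving contactomorphisms has the translated
point property.
\end{cor}

Our main application is to an overtwisted sphere. On $\sphere3\subset\C^2$, with
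$\theta_i:=\arg z_i$, consider the contact form
\begin{equation}\label{eq:ot}
\alpha_{\mathrm{ot}}:=\sin\Big(\frac{3\pi}2|z_1|^2\Big)\ud\theta_1
-\sin\Big(\frac{3\pi}2|z_2|^2\Big)\ud\theta_2 .
\end{equation}
Its kernel is the contact structure that Hedicke \cite{Hed} proved to be
non-orderable and to lack the translated point property. The form is invariant
under the unit scalars and under $j(z_1,z_2):=(-\bar z_2,\bar z_1)$. For
$k\geq1$, the scalar $e^{i\pi/k}$ and $j$ generate a group $Q_{4k}$ of order
$4k$. It acts freely, since it acts on $z_1+z_2j$ by left multiplication of
quaternions. We set
\[
V_k:=(\sphere3,\ker\alpha_{\mathrm{ot}})/Q_{4k}.
\]

\begin{thm}\label{thm:ot}
Let $k$ be a multiple of $4$. Then $V_k$ has the translated point property. For
every contact form and every $\varphi\in\contoc(V_k)$, all sufficiently long
intervals contain a time-shift of $\varphi$. On the other hand:
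\begin{enumerate}[(i)]
\item $V_k$ has no Liouville filling;
\item every Liouville filling of a cover of $V_k$ has zero symplectic homology;
\item a cover of $V_k$ has at most one non-trivial deck transformation, and if
it extends to an involution of a Liouville filling preserving the Liouville
form, then this involution has no fixed point.
\end{enumerate}
\end{thm}

In particular, $\varphi$ has infinitely many translated points unless one of
them lies on a closed Reeb orbit. No cover of $V_k$ is hypertight, because the
universal cover is overtwisted. Together with (i)--(iii), this shows that the
property cannot be obtained from hypertightness, from the symplectic homology of
a Liouville filling, or from a fixed point in such a filling, even after passing
to a cover. As smooth manifolds the $V_k$ are prism manifolds. Tight
non-fillable contact structures on them are not new: see
Ghiggini-Lisca-Stipsicz \cite{GLS}.

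Two limitations should be stated. First, we do not bound the number of
translated points when some of them lie on closed Reeb orbits, so we do not
recover the sharp count of \cite{All}. Second, Hedicke-Shelukhin ask whether the
translated point property is equivalent to orderability
\cite[Question~4.5]{HS}, and we do not settle this. By Theorem~\ref{thm:ot},
either $V_4$ is a counterexample, or it is orderable in spite of (i)--(iii).

The proof of Theorem~\ref{thm:main} uses the vanishing of Floer homology as an
input. Without translated points, the Floer homology of the lift of
$\phi^\alpha_t\circ\varphi$ to $Y$ does not depend on $t$; this principle comes
from \cite{MU,Can2,DUZ}. It follows that this homology is zero. We show that its
Euler characteristic is $\chi(W)-J$, where $J$ is a fixed point index computed
in $\R\times Y$. The deck group does not act on the Floer complex. It does act
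freely on $\R\times Y$, and so $d$ divides $J$. For a different use of Euler
characteristics when symplectic homology vanishes, see
Frauenfelder-Schlenk-van Koert \cite{FSvK}.

\subsection*{Organization of the paper}
Section~\ref{se:floer} collects the facts from Floer theory that we use.
Theorem~\ref{thm:main} is proved in Section~\ref{se:euler}. In
Section~\ref{se:ot} we construct a filling of $V_2$ and prove
Theorem~\ref{thm:ot}.

\section{Floer homology of contact Hamiltonians}\label{se:floer}

\subsection{Definition and continuation maps}

Let $(W,\lambda)$ be a Liouville filling of $(Y,\ker\alpha)$ and let
$\widehat W$ be its completion. After moving the boundary inside $\widehat W$,
we may assume that $\widehat W=W\cup([0,\infty)\times Y)$ with
$\lambda=e^s\alpha$ on the end. A contact isotopy $(\psi_t)_{t\in[0,1]}$ of $Y$
starting at the identity has a Hamiltonian
$h_t=\alpha(\dot\psi_t\circ\psi_t^{-1})$. If $\psi_t^*\alpha=e^{g_t}\alpha$, the
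Hamiltonian flow of $e^sh_t$ on $\R\times Y$ is
\begin{equation}\label{eq:lift}
(s,x)\mapsto(s-g_t(x),\psi_t(x)).
\end{equation}
We call $h$ \emph{admissible} if $\psi_1$ has no discriminant point, that is, if
(\ref{eq:lift}) has no fixed point at $t=1$.

For admissible $h$, Merry-Uljarevi\'c \cite{MU} defined a Floer homology group
$HF(h)$; see also \cite[Section~2.1]{DUZ}, where the opposite sign convention
for flows is used. One takes a non-degenerate Hamiltonian on $\widehat W$ equal
to $e^sh_t$ for large $s$, with time-one map $\Phi$. The Floer complex is
generated by the finitely many fixed points of $\Phi$, in all free homotopy
classes. It is $\Z/2\Z$-graded by the sign of $\det(\id-\ud\Phi)$. Therefore
\begin{equation}\label{eq:euler}
HF(h)=0\quad\Longrightarrow\quad
I(\Phi):=\sum_{\Phi(p)=p}\operatorname{sign}\det(\id-\ud_p\Phi)=0 .
\end{equation}
For admissible $h\leq h'$ there is a continuation map $HF(h)\to HF(h')$, and
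these maps are compatible with composition.

\begin{thm}[Uljarevi\'c-Zhang \cite{UZ}; see also {\cite[Section~2.1.3]{DUZ}}]
\label{thm:UZ}
Let $(h^\zeta)_{\zeta\in[\zeta_0,\zeta_1]}$ be a smooth family of admissible
Hamiltonians with $\partial_\zeta h^\zeta\geq0$. Then the continuation map
$HF(h^{\zeta_0})\to HF(h^{\zeta_1})$ is an isomorphism.
\end{thm}

Hamiltonians in Floer theory are periodic in $t$. We achieve this by tacitly
reparametrizing all isotopies by one fixed non-decreasing function that is
constant near $t=0$ and $t=1$. This preserves time-one maps and inequalities
between Hamiltonians. For constant Hamiltonians it changes neither the groups
nor the continuation maps, by \cite[Section~2.1.3]{DUZ}.

\subsection{Symplectic homology}

A constant $a>0$ is admissible when it is not the period of a closed Reeb orbit.
Such constants are dense, and $SH(W)=\varinjlim_a HF(a)$.

\begin{thm}[{\cite[Theorem~1.4]{AM}, \cite[Theorem~13.3]{Rit}}]\label{thm:AM}
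If $SH(W)\neq0$, then $Y$ has the translated point property.
\end{thm}

When $SH(W)=0$, the vanishing is uniform. This observation is due to Irie; see
Ginzburg-Shon \cite{GS}.

\begin{prop}\label{prop:uniform}
If $SH(W)=0$, there is $C>0$ such that $HF(a)\to HF(b)$ is zero for all
admissible constants $a>0$ and $b\geq a+C$.
\end{prop}

Indeed, the continuation map $HF(a)\to HF(a+c)$ is the pair-of-pants product
with the unit in $HF(c)$, and this unit is zero for large $c$.

\section{The Euler characteristic obstruction}\label{se:euler}

\subsection{A fixed point index at infinity}

Let $\psi\in\contoc(Y)$ have no discriminant point, and write
$\psi^*\alpha=e^g\alpha$. Choose $c>\max|g|$ and a smooth function
$\beta:\R\to[0,c]$ equal to $0$ on $(-\infty,0]$ and to $c$ on $[1,\infty)$. The
map
\[
F:\R\times Y\to\R\times Y,\qquad F(s,x):=(s-g(x)-\beta(s),\psi(x)),
\]
has no fixed point with $s\leq0$, since $\psi$ has no discriminant point. It has
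none with $s\geq1$, by the choice of $c$. We define $J(\psi)\in\Z$ as the fixed
point index of $F$ on $(0,1)\times Y$; see \cite[Chapter~VII]{Dol}. The choices
$(c,\beta)$ form a convex set, so $J(\psi)$ does not depend on them. No filling
enters this definition.

\begin{lem}\label{lem:div}
Let $G$ be a finite group acting freely on $Y$, preserving $\alpha$ and
commuting with $\psi$. Then $|G|$ divides $J(\psi)$.
\end{lem}

\begin{proof}
The map $F$ is equivariant, so it descends to $\R\times Y/G$. By transversality,
an arbitrarily small homotopy makes all fixed points of the quotient map
non-degenerate. Lift this homotopy to one starting at $F$. The lift is
equivariant. If it is small enough, it has no fixed point on $\{0,1\}\times Y$,
so it preserves the index. The fixed points of the final map in $(0,1)\times Y$
are non-degenerate, and $G$ permutes them freely and preserves their signs.
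\end{proof}

\begin{lem}\label{lem:lefschetz}
Let $W$ be a Liouville filling of $Y$, let $h$ be an admissible Hamiltonian with
time-one map $\psi$, and let $\Phi$ be as in Section~\ref{se:floer}. Then
\[
I(\Phi)=\chi(W)-J(\psi).
\]
\end{lem}

\begin{proof}
Take $s_1>2c$ so large that $\Phi(s,x)=(s-g(x),\psi(x))$ for $s\geq s_1$. Define
$\Psi:\widehat W\to\widehat W$ by
\[
\Psi(s,x):=(s-g(x)-\beta(s-s_1),\psi(x))\quad\text{for }s\geq s_1,
\]
and by $\Psi:=\Phi$ elsewhere. On $\{s\geq s_1+1\}$ this map strictly decreases
$s$, and the rest of $\widehat W$ has relatively compact image. Hence, for large
$s_2$, it maps the compact manifold $W':=W\cup([0,s_2]\times Y)$ into its
interior.

Scaling $\beta$ to zero gives a homotopy from $\Psi$ to $\Phi$, and $\Phi$ is
isotopic to the identity. As $W'$ is a deformation retract of $\widehat W$, the
Lefschetz number of $\Psi|_{W'}$ is $\chi(W)$. The fixed points of $\Psi$ are
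those of $\Phi$, together with those in $(s_1,s_1+1)\times Y$. The latter have
total index $J(\psi)$. The Lefschetz-Hopf theorem gives
$\chi(W)=I(\Phi)+J(\psi)$.
\end{proof}

\subsection{Proof of the main theorem}

We first show that a long gap in the set of time-shifts determines the Euler
characteristic of the filling.

\begin{prop}\label{prop:gap}
Let $W$ be a Liouville filling of $Y$ with $SH(W)=0$, and let
$\psi\in\contoc(Y)$. The following holds for all sufficiently large $L$. If
$\eta\geq L$ and $\phi^\alpha_\tau\circ\psi$ has no discriminant point for any
$\tau\in[\eta-L,\eta+L]$, then
\[
\chi(W)=J(\phi^\alpha_\eta\circ\psi).
\]
\end{prop}

\begin{proof}
Let $(\psi_t)$ be a contact isotopy from $\id$ to $\psi$, with Hamiltonian $h$
and $\psi_t^*\alpha=e^{g_t}\alpha$. Put $\kappa_t:=e^{g_t}\circ\psi_t^{-1}>0$.
With $C$ as in Proposition~\ref{prop:uniform}, let $L\geq C+2$ satisfy
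\[
L\min\kappa\geq\max|h|+C+1 .
\]
Let $\eta$ be as in the statement. For $\zeta\in[-L,L]$, the isotopy
$\phi^\alpha_{\eta t}\circ\psi_t\circ\phi^\alpha_{\zeta t}$ has Hamiltonian
\[
h^\zeta_t=\eta+(h_t+\zeta\kappa_t)\circ\phi^\alpha_{-\eta t}.
\]
Its time-one map is conjugate, by $\phi^\alpha_\zeta$, to
$\phi^\alpha_{\eta+\zeta}\circ\psi$. So every $h^\zeta$ is admissible. Since
$\partial_\zeta h^\zeta>0$, Theorem~\ref{thm:UZ} shows that both maps in
\[
HF(h^{-L})\to HF(h^0)\to HF(h^L)
\]
are isomorphisms.

Choose admissible constants $a\in(\eta-C-1,\eta-C)$ and $b\in(\eta,\eta+1)$.
Then $a>0$ and $b\geq a+C$, and the choice of $L$ gives
$h^{-L}\leq a\leq b\leq h^L$. Thus the isomorphism $HF(h^{-L})\to HF(h^L)$
factors through the zero map $HF(a)\to HF(b)$. Hence $HF(h^0)=0$, and we
conclude by (\ref{eq:euler}) and Lemma~\ref{lem:lefschetz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
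Fix a contact form on $V$ and denote its pull-back to $Y$ by $\alpha$. Given
$\varphi\in\contoc(V)$, lift an isotopy from $\id$ to $\varphi$ to an isotopy
from $\id$ to some $\psi\in\contoc(Y)$. Both $\psi$ and the Reeb flow commute
with the deck transformations. A translated point of $\psi$ projects to a
translated point of $\varphi$ with the same time-shift. If one of the given
fillings has non-zero symplectic homology, Theorem~\ref{thm:AM} concludes.

Assume now that the given fillings have zero symplectic homology. Take $L$ large
enough for Proposition~\ref{prop:gap} to apply to each of them, with both $\psi$
and $\psi^{-1}$. Suppose that an interval $[-\eta-L,-\eta+L]$ with $\eta\geq L$
contains no time-shift of $\psi$. Then each of the given fillings has Euler
characteristic $J(\phi^\alpha_\eta\circ\psi)$. This contradicts (b). By
Lemma~\ref{lem:div} this integer is divisible by $d$, which contradicts (a).

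So every closed interval of length $2L$ in $(-\infty,0]$ contains a time-shift
of $\psi$. The time-shifts of $\psi^{-1}$ are the opposites of those of $\psi$,
so the same holds in $[0,\infty)$. We may take $\ell=5L$.
\end{proof}

\section{Quotients of the overtwisted sphere}\label{se:ot}

Put $\vartheta:=\frac{3\pi}2|z_1|^2\in[0,\frac{3\pi}2]$. Then (\ref{eq:ot})
reads
\[
\alpha_{\mathrm{ot}}=\sin\vartheta\,\ud\theta_1+\cos\vartheta\,\ud\theta_2,
\qquad
\alpha_{\mathrm{ot}}\wedge\ud\alpha_{\mathrm{ot}}
=\ud\vartheta\wedge\ud\theta_1\wedge\ud\theta_2 .
\]
In particular $\alpha_{\mathrm{ot}}$ induces the standard orientation of
$\sphere3$.

\subsection{Invariant contact forms}

Let $S^1=\R/2\pi\Z$ act without fixed points on a closed oriented $3$-manifold
$Y$, with generator $X$. Choose an invariant $1$-form $A$ with $A(X)=1$. The
number
\[
e(Y):=\frac1{4\pi^2}\int_YA\wedge\ud A
\]
is, up to a universal sign, the Euler number of the Seifert fibration. It does
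not change when the action is reversed. For the linear action on $\sphere3$ with
weights $(w_1,w_2)$ it equals $1/(w_1w_2)$. Suppose that $S^1$ acts on a compact
oriented $4$-manifold $Z$ with finitely many fixed points, all interior. Away
from them $\ud A\wedge\ud A=0$, so Stokes' theorem gives
\begin{equation}\label{eq:stokes}
e(\partial Z)=\sum_{p\text{ fixed}}\frac1{w_1(p)w_2(p)} .
\end{equation}

The \emph{moment map} of an invariant contact form $\alpha$ is the function
$\alpha(X)$. The next lemma is essentially due to Lutz \cite{Lut}.

\begin{lem}\label{lem:lutz}
Let a compact Lie group with identity component $S^1$ act on a closed
$3$-manifold, and assume that $S^1$ has no fixed point. Let $\alpha_0,\alpha_1$
be invariant contact forms inducing the same orientation, whose moment maps have
the same zeros and the same sign elsewhere. Then $\ker\alpha_0$ and
$\ker\alpha_1$ are equivariantly isotopic.
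\end{lem}

\begin{proof}
We have $\ud(\alpha_i(X))=-\iota_X\ud\alpha_i$, which is non-zero wherever
$X\in\ker\alpha_i$. So both moment maps vanish transversally, and their ratio is
a smooth positive invariant function. After multiplying $\alpha_1$ by this
ratio, we may assume that they are equal. Then $\gamma:=\alpha_1-\alpha_0$
satisfies $\iota_X\gamma=0$ and $\iota_X\ud\gamma=0$, whence
$\gamma\wedge\ud\gamma=0$. For $\alpha_t:=\alpha_0+t\gamma$, the form
$\alpha_t\wedge\ud\alpha_t$ is therefore affine in $t$, hence positive for
$t\in[0,1]$. The Gray isotopy of this invariant family is equivariant.
\end{proof}

\subsection{A filling with odd Euler characteristic}

\begin{prop}\label{prop:filling}
The contact manifold $V_2$ has a Liouville filling $W$ with $\chi(W)=1$.
\end{prop}

\begin{proof}
We use the Danielewski surface, whose Stein structure was studied by
Casals-Murphy \cite{CM}:
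\[
D:=\{(x,y,z)\in\C^3\ |\ x^2y=z^2-1\}.
\]
It is smooth. It carries the circle action $(e^{it}x,e^{-2it}y,z)$ and the free
involution $\sigma(x,y,z):=(-x,y,-z)$, which commute. Both preserve
$\rho:=|x|^2+|y|^2+|z|^2$ and the standard radial Liouville form $\lambda$ of
$\C^3$. For a large regular value $R$ of $\rho|_D$, we obtain Liouville domains
\[
\widetilde W:=D\cap\{\rho\leq R\},\qquad W:=\widetilde W/\sigma .
\]
The circle has two fixed points $(0,0,\pm1)$, each with weights $(1,-2)$. Hence
$\chi(\widetilde W)=2$, and $e(\partial\widetilde W)=-1$ by (\ref{eq:stokes}).
It follows that
\[
\chi(W)=1,\qquad e(\partial W)=-\tfrac12 .
\]
It remains to identify $\partial W$ with $V_2$.

\emph{The orbit space of $\partial W$.} The moment map of $\lambda$ is
$\mu=\frac12(|x|^2-2|y|^2)$. For fixed $z\neq\pm1$, the orbits in $D$ are
parametrized by $u=|x|^2\in(0,\infty)$, and
\[
\rho=|z|^2+u+\frac{|z^2-1|^2}{u^2},\qquad u\,\partial_u\rho=2\mu .
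\]
So $\rho$ is a proper, strictly convex function of $\log u$. Its minimum is
attained where $\mu=0$ and equals
\[
m(z)=|z|^2+\tfrac32\,2^{1/3}|z^2-1|^{2/3}.
\]
The function $m$ increases along rays for $|z|\geq1$. Thus, for large $R$, the
set $\Delta:=\{m\leq R\}$ is a disc, symmetric under $z\mapsto-z$, with $0$ and
$\pm1$ in its interior.

Over a point of $\partial\Delta$, the manifold $\partial\widetilde W$ has exactly
one orbit, and $\mu=0$ on it. Over an interior point it has exactly two, one with
$\mu>0$ and one with $\mu<0$. This also holds over $z=\pm1$, where the two
orbits are $\{y=0\}$ and $\{x=0\}$ respectively. So the orbit space of
$\partial W$ is a sphere, made of two copies $\{\mu\geq0\}$ and $\{\mu\leq0\}$
of the disc $\Delta/\pm$.

A point $p\in\partial\widetilde W$ projects to an exceptional orbit of
$\partial W$ if a non-trivial element of the circle maps it to $p$ or to
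$\sigma(p)$. The first case occurs for $x=0$, $z=\pm1$, and the second for
$z=0$. In both cases the element is $t=\pi$. Hence $\partial W$ has three
exceptional orbits, each with isotropy $\Z/2\Z$. One lies in $\{\mu>0\}$ and two
lie in $\{\mu<0\}$.

\emph{The orbit space of $V_2$.} Write $q=z_1+z_2j$. Right multiplication
$q\mapsto qe^{-it}$ has weights $(-1,1)$, preserves $\alpha_{\mathrm{ot}}$ and
commutes with $Q_8$. It induces the effective action $[q]\mapsto[qe^{-it/2}]$ on
$V_2$. Halving the generator multiplies $A\wedge\ud A$ by $4$, so
\[
e(V_2)=\frac{4\cdot(-1)}8=-\tfrac12 .
\]
The map $q\mapsto qiq^{-1}$ identifies the orbit space with the quotient of the
sphere of imaginary unit quaternions by the half-turns about the three
coordinate axes. This is a sphere with three cone points of order $2$. One of
them is the image of $\{\vartheta=0\}\cup\{\vartheta=\frac{3\pi}2\}$. The other
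two lie at $\vartheta=\frac{3\pi}4$. The moment map is
$\frac12(\cos\vartheta-\sin\vartheta)$. It is positive on
$\{\vartheta<\frac\pi4\}\cup\{\vartheta>\frac{5\pi}4\}$, which projects to a
disc containing the first cone point. It is negative on the complementary open
disc, which contains the other two.

\emph{Conclusion.} Choose an orientation-preserving diffeomorphism between the
two base orbifolds that matches the positive discs. An exceptional orbit of
order $2$ has only one local model, and the Euler numbers agree. By the
classification of Seifert fibrations \cite{Orl}, this diffeomorphism lifts to an
orientation-preserving equivariant diffeomorphism $\partial W\to V_2$. By
Lemma~\ref{lem:lutz}, the lift is isotopic to a contactomorphism.
\end{proof}

\subsection{Fillings of the covers}

We now use the other circle action, by scalars. The map $j$ covers the antipodal
map of the base of the Hopf fibration. So $V_l$ is a circle bundle over $\RP^2$
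with structure group $O(2)$. Its double cover
$L_l:=\sphere3/\langle e^{i\pi/l}\rangle$ is a principal circle bundle with
$e(L_l)=2l$. The moment map is a positive multiple of
$\sin\vartheta+\cos\vartheta$, which vanishes only at $\vartheta=\frac{3\pi}4$.
Hence the Legendrian fibres of $V_l$ are those over a projective line. We denote
by $\sigma_l$ the half-turn of the fibres of $V_l$. It is induced by the scalar
$e^{i\pi/2l}$.

\begin{lem}\label{lem:surgery}
For $l\geq2$, attaching a Weinstein $2$-handle along a Legendrian fibre gives a
cobordism from $V_l$ to $V_{l-1}$. It carries an involution that preserves the
Liouville form, has a fixed point, and restricts to $\sigma_l$ and
$\sigma_{l-1}$ on the boundary.
\end{lem}

\begin{proof}
A Legendrian fibre has a neighbourhood equivariantly contactomorphic to a
neighbourhood of the zero section in $J^1S^1$, with the circle acting by
rotations. So the handle $\{|q|\leq1,\,|p|\leq\varepsilon\}\subset T^*\R^2$ can
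be attached equivariantly, with the circle rotating $q$ and $p$ simultaneously.
The half-turn acts on the handle by $-\id$.

The circle acts freely on the boundary of the handle, with moment map
$q_1p_2-q_2p_1$ up to sign. In the base, the surgery replaces a disc meeting the
zero set of the moment map in one arc by another such disc. The new boundary
$V'$ is therefore a circle bundle over $\RP^2$, whose Legendrian fibres lie over
a one-sided simple closed curve.

The double cover of the cobordism contains two handles. Each has one fixed
point, with weights $(1,-1)$. By (\ref{eq:stokes}), the double cover $L'$ of
$V'$ satisfies $e(L')=2l-2=e(L_{l-1})$. Circle bundles over $\RP^2$ with
oriented total space are classified by their Euler number \cite{Orl}. So there
is an orientation-preserving diffeomorphism $L'\to L_{l-1}$ that is equivariant
for the circle and for the deck involution.

Isotopies of $\RP^2$ lift to equivariant isotopies. We may thus assume that this
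diffeomorphism matches the zeros of the moment maps. Using if necessary a
rotation of $\sphere2$ that exchanges the two hemispheres, we may assume that it
matches their signs. Lemma~\ref{lem:lutz} now gives a contactomorphism
$V'\to V_{l-1}$ that commutes with the half-turns.
\end{proof}

\begin{lem}\label{lem:fillings}
Let $Z$ be a Liouville filling of $V_l$, with $l\geq1$. Then $l\leq2$ and
$SH(Z)=0$. An involution of $Z$ that preserves the Liouville form and extends
$\sigma_l$ has no fixed point.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:surgery}, attaching $l-1$ Weinstein $2$-handles to $Z$ gives a
Liouville filling $Z'$ of $V_1$. The left multiplications by $j$ and by $i$ are
conjugate in $SO(4)$, so $V_1$ is the oriented lens space $L(4,1)$. Its contact
structure is tight, because it is fillable, and its universal cover is
overtwisted.

By Plamenevskaya-Van Horn-Morris \cite{PV}, a virtually overtwisted tight
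structure on $L(p,1)$ is planar and has a unique Stein filling up to
deformation. This filling is the ball with one $2$-handle attached along a
stabilized Legendrian unknot. By Lisi-Van Horn-Morris-Wendl \cite{LVW}, the
uniqueness also holds for Liouville fillings up to Liouville deformation. Hence
\[
H_1(Z';\Z)=0,\qquad H_2(Z';\Z)=\Z,\qquad\chi(Z')=2 .
\]
The Chekanov algebra of a stabilized knot is acyclic, so $SH(Z')=0$ by the
surgery formula of Bourgeois-Ekholm-Eliashberg \cite{BEE}. The Viterbo transfer
$SH(Z')\to SH(Z)$ is a unital ring morphism \cite{Rit}. Therefore $SH(Z)=0$.

As $V_l$ is a rational homology sphere, the Mayer-Vietoris sequence gives
$b_1(Z)\leq b_1(Z')=0$ for rational Betti numbers. Since $\partial Z$ is
connected, duality gives $b_3(Z)=0$. Thus $1\leq\chi(Z)=2-(l-1)$, that is,
$l\leq2$.

Finally, an involution of $Z$ as in the statement extends, by
Lemma~\ref{lem:surgery}, to an involution $\sigma'$ of $Z'$ that preserves the
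Liouville form and restricts to $\sigma_1$. Its fixed set avoids the boundary.
So it is a closed exact symplectic manifold, hence a finite set. At each fixed
point $\ud\sigma'=-\id$, so the number of fixed points is the Lefschetz number of
$\sigma'$. Since $iji^{-1}=j^{-1}$, the map $\sigma_1$ acts by $-1$ on
$H_1(V_1;\Z)=\Z/4\Z$. This group is a quotient of $H_2(Z',V_1;\Z)\simeq\Z$.
Hence $\sigma'$ acts by $-1$ on the latter, and so on $H_2(Z';\mathbb Q)$. The
Lefschetz number is $1-1=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ot}}

The covers of $V_k$ are the quotients $\sphere3/H$ with $H\subset Q_{4k}$. If
$H$ consists of scalars, it acts freely on the coordinate $\theta_2$. The
overtwisted disc $\{\theta_2=0,\ \vartheta\leq\pi\}$ then embeds in
$\sphere3/H$, which consequently has no filling.

Otherwise $H$ contains an element $e^{it}j$, and also its square $-1$.
Conjugation by the scalar $e^{-it/2}$ takes $H$ to $Q_{4l}$ for some $l$
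dividing $k$, so the cover is contactomorphic to $V_l$. The normalizer of
$Q_{4l}$ in the group generated by $j$ and the scalars is $Q_{8l}$. Hence the
only possible non-trivial deck transformation of such a cover is $\sigma_l$.
These are the only covers that can have a filling, and it is to them that (iii)
refers. Statements (i), (ii) and (iii) now follow from
Lemma~\ref{lem:fillings}.

The cover $V_2\to V_4$ has degree $2$, so it is regular. By
Proposition~\ref{prop:filling}, $V_2$ has a Liouville filling of Euler
characteristic $1$. Its symplectic homology is zero by
Lemma~\ref{lem:fillings}. Theorem~\ref{thm:main} gives the assertions on
translated points and time-shifts for $V_4$. If $4$ divides $k$, then $V_4$
covers $V_k$. Contact forms and contact isotopies of $V_k$ lift to $V_4$, and
translated points project to translated points with the same time-shift. So
these assertions hold for $V_k$ as well. \qed

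\begin{thebibliography}{99}

\bibitem{AFM} P. Albers, U. Fuchs and W. J. Merry, \emph{Orderability and the
Weinstein conjecture}, Compos. Math. \textbf{151} (2015).

\bibitem{AM} P. Albers and W. J. Merry, \emph{Translated points and Rabinowitz
Floer homology}, J. Fixed Point Theory Appl. \textbf{13} (2013).

\bibitem{All} S. Allais, \emph{On the minimal number of translated points in
contact lens spaces}, Proc. Amer. Math. Soc. \textbf{150} (2022).

\bibitem{BEE} F. Bourgeois, T. Ekholm and Y. Eliashberg, \emph{Effect of
Legendrian surgery}, Geom. Topol. \textbf{16} (2012).

\bibitem{Can1} D. Cant, \emph{Contactomorphisms of the sphere without translated
points}, preprint (2022).

\bibitem{Can2} D. Cant, \emph{Shelukhin's Hofer distance and a symplectic
cohomology barcode for contactomorphisms}, arXiv:2309.00529.

\bibitem{CM} R. Casals and E. Murphy, \emph{Legendrian fronts for affine
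varieties}, Duke Math. J. \textbf{168} (2019).

\bibitem{DUZ} D. Djordjevi\'c, I. Uljarevi\'c and J. Zhang, \emph{Quantitative
contact Hamiltonian dynamics}, arXiv:2507.13234.

\bibitem{Dol} A. Dold, \emph{Lectures on algebraic topology}, Springer, 1972.

\bibitem{FSvK} U. Frauenfelder, F. Schlenk and O. van Koert,
\emph{Displaceability and the mean Euler characteristic}, arXiv:1109.1129.

\bibitem{GLS} P. Ghiggini, P. Lisca and A. Stipsicz, \emph{Tight contact
structures on some small Seifert fibered $3$-manifolds}, Amer. J. Math.
\textbf{129} (2007).

\bibitem{GS} V. L. Ginzburg and J. Shon, \emph{On the filtered symplectic
homology of prequantization bundles}, Internat. J. Math. \textbf{29} (2018).

\bibitem{GKPS} G. Granja, Y. Karshon, M. Pabiniak and S. Sandon,
\emph{Givental's non-linear Maslov index on lens spaces}, Int. Math. Res. Not.
(2021).

\bibitem{Hed} J. Hedicke, \emph{A non-orderable overtwisted contact structure on
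the sphere}, arXiv:2608.12102.

\bibitem{HS} J. Hedicke and E. Shelukhin, \emph{Non-orderability and the contact
Hofer norm}, arXiv:2411.19887.

\bibitem{LVW} S. Lisi, J. Van Horn-Morris and C. Wendl, \emph{On symplectic
fillings of spinal open book decompositions II: holomorphic curves and
classification}, preprint (2020).

\bibitem{Lut} R. Lutz, \emph{Structures de contact sur les fibr\'es principaux
en cercles de dimension trois}, Ann. Inst. Fourier \textbf{27} (1977).

\bibitem{MN} M. Meiwes and K. Naef, \emph{Translated points on hypertight
contact manifolds}, J. Topol. Anal. \textbf{10} (2018).

\bibitem{MU} W. J. Merry and I. Uljarevi\'c, \emph{Maximum principles in
symplectic homology}, Israel J. Math. \textbf{229} (2019).

\bibitem{Orl} P. Orlik, \emph{Seifert manifolds}, Lecture Notes in Math. 291,
Springer, 1972.

\bibitem{PV} O. Plamenevskaya and J. Van Horn-Morris, \emph{Planar open books,
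monodromy factorizations and symplectic fillings}, Geom. Topol. \textbf{14}
(2010).

\bibitem{Rit} A. F. Ritter, \emph{Topological quantum field theory structure on
symplectic cohomology}, J. Topol. \textbf{6} (2013).

\bibitem{San} S. Sandon, \emph{A Morse estimate for translated points of
contactomorphisms of spheres and projective spaces}, Geom. Dedicata
\textbf{165} (2013).

\bibitem{UZ} I. Uljarevi\'c and J. Zhang, \emph{Hamiltonian perturbations in
contact Floer homology}, arXiv:2203.12500.

\end{thebibliography}

\bigskip
\noindent\textbf{Correction to Theorem~\ref{thm:ot}(iii).} The words ``a cover
of $V_k$'' must read ``a Liouville fillable cover of $V_k$''. This is the
statement proved above. The overtwisted covers can have larger deck groups, but
they have no fillings.

\end{document}
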